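\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Normal form of totally real tori]
{The unimodular normal form of totally real tori by quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of X.~Gong's normal form, under holomorphic
unimodular transformations, for analytic tori near the standard torus
in $\C^n$. Two explicit changes of variables take the place of the KAM
iteration. They also yield Gong's theorem on the realization of complex
$n$-forms. For an embedding which is holomorphic in an annulus of width
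$r$, we allow perturbations of size $r^2/20$ instead of $\epsilon_0r^4$,
and we show that the exponent $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real analytic $n$-dimensional tori in $\C^n$, where
$\C^n$ carries the form $\Omega=dz_1\wedge\dots\wedge dz_n$. Two such
tori are {\it unimodularly equivalent} if one is mapped onto the other
by a biholomorphic mapping $\Phi$, defined in a neighborhood of it, with
$\Phi^*\Omega=\Omega$. We parametrize them by the standard torus
\[
T^n=\{z\in\C^n : |z_1|=\dots=|z_n|=1\}.
\]
An embedding $\varphi\colon T^n\to\C^n$ is {\it totally real} when
$\omega_\varphi=\varphi^*\Omega$ has no zeros. In that case
$\omega_\varphi=e^{i\mu}\nu$, where $\nu$ is a positive volume form and
the {\it phase} $\mu$ is real and defined modulo $2\pi$. If $d\mu$ has
no zeros either, the embedding is {\it non-critical}.

By a theorem of J.~Moser~\cite{moser}, the volume form $\nu$ taken alone
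has no invariant other than its integral. The unimodular classification
requires a simultaneous normalization of $\mu$ and $\nu$. X.~Gong treated
the local problem in~\cite{gonglocal}, and the global problem for
perturbations of $T^n$ in~\cite{gong}. For totally real submanifolds of
lower dimension see~\cite{gongspheres}, and for submanifolds with complex
tangents see the survey of Gong and L.~Stolovitch~\cite{survey}.

Our purpose is to give an elementary proof of the main theorem
of~\cite{gong}. Put
\[
A_r=\{z\in\C^n : e^{-r}<|z_j|<e^r,\ 1\le j\le n\},
\]
and let $\|f\|_r$ be the supremum over $A_r$ of the moduli of the
components of $f$. Throughout, {\it analytic} means real analytic,
{\it periodic} means $2\pi$-periodic in each variable, and $[k]$ is the
mean value of a periodic function $k$. We prove the theorem in the
following form.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $0<r<1$. Let $M=\varphi(T^n)$, where
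$\varphi\colon A_r\to\C^n$ is holomorphic, embeds $T^n$, and satisfies
\begin{equation}\label{eq:small}
\|\varphi-\Id\|_r\le r^2/20.
\end{equation}
Then $M$ is unimodularly equivalent to the image of $T^n$ under an
analytic embedding
\begin{equation}\label{eq:psi}
\psi(z_1,z')=(\zeta^{-1}g(\zeta z_1),z'),\qquad
z'=(z_2,\dots,z_n),\quad \zeta=z_2\cdots z_n.
\end{equation}
Here $g$ is a function on the unit circle such that
\begin{equation}\label{eq:g}
\frac{d}{ds}\,g(e^{is})=\rho_0e^{i(s+k(s))},\qquad [k]=0,
\end{equation}
for a constant $\rho_0>0$ and a real periodic function $k$. The torus $M$
determines $\rho_0$, and it determines $k(s)$ up to replacement by
$k(s+\pi)$.
\end{thm}

This contains Theorem~1.3 of~\cite{gong}, whose hypothesis is
$\|\varphi-\Id\|_r\le\epsilon_0r^4$ for a small constant $\epsilon_0$.
(We quote~\cite{gong} from its arXiv version.) The same argument gives
Theorem~1.4 of~\cite{gong}, with an explicit constant.

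\begin{thm}\label{thm:real}
Let $0<r<1$, and let $a$ be a holomorphic function in $A_r$ with
$\|a\|_r\le r/2$. If the form $\omega=(1+a)\Omega|_{T^n}$ has integral
zero, then $\omega=\omega_\varphi$ for some non-critical totally real
analytic embedding $\varphi\colon T^n\to\C^n$.
\end{thm}

The only earlier proofs that we know of are Gong's, and each rests on a
KAM iteration. For the normal form he first makes $\nu$ constant. He must
then normalize $\mu$ within the group of volume-preserving mappings, and
this is what the iteration does. We go in the opposite order. We take
$\mu$ itself as the first coordinate, paying no attention to the volume,
and then make $\nu$ constant by a triangular mapping. The first component
of a triangular mapping involves only the first variable, so $\mu$ remains
a function of one variable and the normal form is already reached.
Nothing is needed beyond calculus, Cauchy's inequality and the identity
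theorem. The iterations in~\cite{gong} also provide explicit complex
domains for the mappings which they construct. These domains are not part
of the theorems, and we do not estimate them.

The ingredients are not new. The triangular mapping is the rearrangement
of M.~Rosenblatt~\cite{rosenblatt} and H.~Knothe~\cite{knothe}; see
N.~Bonnotte~\cite{bonnotte} for the torus. Gong himself uses a version of
it to normalize $\nu$ \cite[Proposition~3.4]{gong}. Fiberwise forms of
Moser's theorem are well known; see \'A.~Pelayo and X.~Tang~\cite{pelayo}
for a general one. The function $k$ records the push-forward of $\nu$ by
the phase, and invariants of this kind classify simple Morse functions on
symplectic surfaces in the work of A.~Izosimov, B.~Khesin and
M.~Mousavi~\cite{ikm}. The model \eqref{eq:psi} and the passage from forms
to tori by complexification come from~\cite{gong}, and our uniqueness
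argument is a shortened form of the one given there. What we add is the
order of the two normalizations, and the choice of a direction which
makes \eqref{eq:small} independent of $n$.

Section~2 contains the two changes of variables and the uniqueness of
$k$. Theorem~\ref{thm:main} is proved in section~3. In section~4 we deduce
Theorem~\ref{thm:real} and show that the exponent in \eqref{eq:small}
cannot be lowered.

\section{Normalizing the phase and the volume form}

In this section we work on $\R^n/2\pi\Z^n$, and we write
$dx=dx_1\wedge\dots\wedge dx_n$. Call an analytic diffeomorphism $F$ of
$\R^n$ {\it admissible} if $F-\Id$ is periodic. Admissible mappings form
a group, and they induce analytic diffeomorphisms of $\R^n/2\pi\Z^n$.

\subsection{Two changes of variables}
Let $\partial_v$ denote the derivative along a constant vector
$v\in\R^n$. The next result is the main step.

\begin{prop}\label{prop:normal}
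Let $\rho>0$ and $h$ be real-valued analytic periodic functions on
$\R^n$, and put $\mu=x_1+h(x)$. Suppose that $\partial_v\mu>0$ everywhere,
for some $v\in\R^n$ with $v_1=1$. Then there is an admissible change of
variables $y=F(x)$ such that
\begin{equation}\label{eq:normal}
\rho\,dx=\rho_0\,dy,\qquad \mu=y_1+k(y_1),
\end{equation}
where $\rho_0>0$ is a constant and $k$ is analytic and periodic, with
$[k]=0$ and $1+k'>0$.
\end{prop}

\begin{proof}
The first change of variables is
\[
u=x+h(x)v.
\]
Its Jacobian determinant is $1+\partial_vh=\partial_v\mu>0$. It maps each
line $\{x+tv : t\in\R\}$ to itself by $t\mapsto t+h(x+tv)$. This function
is strictly increasing, and it is onto because $h$ is bounded. Hence
$x\mapsto u$ is admissible. We now have
\[
\mu=u_1,\qquad \rho\,dx=R(u)\,du,
\]
with $R$ positive, analytic and periodic.

Let $R_j(u_1,\dots,u_j)$ be the mean value of $R$ with respect to
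$u_{j+1},\dots,u_n$. Thus $R_n=R$, and $R_0$ is a positive constant, which
we call $\rho_0$. The second change of variables is
\[
y_j=\frac{1}{R_{j-1}(u_1,\dots,u_{j-1})}
\int_0^{u_j}R_j(u_1,\dots,u_{j-1},t)\,dt,\qquad 1\le j\le n.
\]
The analytic function $y_j-u_j$ is periodic, since $R_{j-1}$ is the mean
value of $R_j$ with respect to $u_j$. Also, $y_j$ depends only on
$u_1,\dots,u_j$, and $\partial y_j/\partial u_j=R_j/R_{j-1}>0$. So for any
$y\in\R^n$ one can solve uniquely for $u_1,u_2,\dots,u_n$ in turn, and the
Jacobian determinant is
\[
\frac{R_1}{R_0}\cdot\frac{R_2}{R_1}\cdots\frac{R_n}{R_{n-1}}
=\frac{R}{\rho_0}>0.
\]
Therefore $u\mapsto y$ is admissible and $R\,du=\rho_0\,dy$.

Solving the equation with $j=1$ gives $\mu=u_1=y_1+k(y_1)$, where $k$ is
analytic and periodic and $1+k'>0$. Finally, let $c=[k]$ and use $y_1+c$
in place of $y_1$. This preserves \eqref{eq:normal}, with $k(s)$ replaced
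by $k(s-c)-c$, which has mean value zero.
\end{proof}

\subsection{Uniqueness of the invariants}
From now on we write
\[
K(s)=s+k(s),\qquad \hat K(s)=s+\hat k(s).
\]

\begin{prop}\label{prop:unique}
Let $\rho_0,\hat\rho_0>0$. Let $k,\hat k$ be real continuous periodic
functions of mean value zero, with $K$ strictly increasing. Suppose that
a $C^1$ diffeomorphism $G$ of $\R^n/2\pi\Z^n$ satisfies
\begin{equation}\label{eq:G}
G^*\bigl(\rho_0e^{iK(x_1)}dx\bigr)=\hat\rho_0e^{i\hat K(x_1)}dx.
\end{equation}
Then $\hat\rho_0=\rho_0$. Moreover, $\hat k(s)=k(s)$ if $G$ preserves the
orientation, and $\hat k(s)=k(s+\pi)$ if it does not.
\end{prop}

\begin{proof}
The moduli in \eqref{eq:G} give $\rho_0|\det DG|=\hat\rho_0$. Integrating,
we find that $\hat\rho_0=\rho_0$, so $G$ preserves Lebesgue measure. Let
$G_1$ be the first component of a lifting of $G$ to $\R^n$. The arguments
in \eqref{eq:G} give
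\begin{equation}\label{eq:arg}
K(G_1(x))=\hat K(x_1)+m\pi.
\end{equation}
The integer $m$ is constant by continuity, and it is even exactly when
$\det DG>0$. Hence $G_1(x)=f(x_1)$, where $f=K^{-1}\circ(\hat K+m\pi)$.
The function $f(s)-s$ is periodic, and $f'$ has no zeros because $DG$ is
invertible. So $f$ is increasing and induces a diffeomorphism of the
circle.

For $0<s<2\pi$, the band $0<x_1<s$ in the torus is thus the preimage under
$G$ of the band $f(0)<x_1<f(s)$. The two bands have the same measure, so
$f(s)=s+c$ with $c=f(0)$. Now \eqref{eq:arg} reads
$c+k(s+c)=\hat k(s)+m\pi$. Taking mean values, we get $c=m\pi$, and
therefore $\hat k(s)=k(s+m\pi)$.
\end{proof}

When $\rho=1$ and $v=(1,0,\dots,0)$, integration of \eqref{eq:normal}
gives $\rho_0=1$, so $F$ preserves volume. The two propositions then yield
Theorem~2.2 of~\cite{gong}, the object of the first KAM iteration there,
under the sole hypothesis $\partial h/\partial x_1>-1$.

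\section{The normal form of embedded tori}

We first realize the forms of section~2 by the embeddings \eqref{eq:psi}.
Theorem~\ref{thm:main} will then follow by complexification.

\subsection{The model embeddings}
For $z=(e^{i\theta_1},\dots,e^{i\theta_n})$, put
\[
x_1=\theta_1+\dots+\theta_n,\qquad x_j=\theta_j\quad(2\le j\le n).
\]
These coordinates identify $T^n$ with $\R^n/2\pi\Z^n$. We have
$\zeta z_1=e^{ix_1}$ (with $\zeta=1$ if $n=1$) and
$\Omega|_{T^n}=i^ne^{ix_1}dx$. Any mapping $\psi$ given by \eqref{eq:psi}
and \eqref{eq:g} satisfies
\begin{equation}\label{eq:model}
\omega_\psi=\zeta^{-1}\,d\bigl(g(e^{ix_1})\bigr)\wedge dz_2\wedge\dots
\wedge dz_n=i^{n-1}\rho_0e^{iK(x_1)}dx.
\end{equation}
In particular, $\psi$ is an immersion.

\begin{prop}\label{prop:model}
Let $L$ be a holomorphic function in $A_r$ with $\|L\|_r<nr$, and suppose
that $\omega=e^L\Omega|_{T^n}$ has integral zero. Then
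$\omega=F^*\omega_\psi$, where $F$ is an analytic diffeomorphism of $T^n$
and $\psi$ is an analytic embedding given by \eqref{eq:psi} and
\eqref{eq:g} with $1+k'>0$.
\end{prop}

\begin{proof}
We have $\omega=i^{n-1}\rho e^{i\mu}dx$, where
\[
\rho=e^{\Re L},\qquad \mu=x_1+\frac{\pi}{2}+\Im L.
\]
Take $v=(1,1/n,\dots,1/n)$, so that the translation $x\mapsto x+tv$ is the
rotation $z\mapsto e^{it/n}z$. For $z\in T^n$, the function
$L(e^{it/n}z)$ is holomorphic in the disc $|t|<nr$. Cauchy's inequality
gives $|\partial_vL|\le\|L\|_r/(nr)<1$, whence $\partial_v\mu>0$. By
Proposition~\ref{prop:normal},
\[
\omega=F^*\bigl(i^{n-1}\rho_0e^{iK(y_1)}dy\bigr),\qquad [k]=0,\quad K'>0.
\]
Since $\omega$ has integral zero, $\int_0^{2\pi}e^{iK(t)}dt=0$. So
\[
g(e^{is})=\rho_0\int_0^se^{iK(t)}\,dt
\]
is a well-defined analytic function on the circle. It satisfies
\eqref{eq:g}, and $\omega=F^*\omega_\psi$ by \eqref{eq:model}.

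It remains to see that $\psi$ is injective. As $\psi(z)$ determines $z'$
and $g(\zeta z_1)$, it is enough to show that $g$ is injective. This is a
classical fact about convex curves, and we recall the reason. Two distinct
points cut the circle into two arcs, along which $K$ increases by $2\pi$
in total. Along one of them, say $\alpha\le s\le\beta$, it increases by at
most $\pi$. Put $\gamma=(K(\alpha)+K(\beta))/2$. Then $|K-\gamma|<\pi/2$
on $(\alpha,\beta)$, and so
\[
\Re\Bigl\{e^{-i\gamma}\bigl(g(e^{i\beta})-g(e^{i\alpha})\bigr)\Bigr\}
=\rho_0\int_\alpha^\beta\cos(K(t)-\gamma)\,dt>0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the maximum norm on $\C^n$ and the corresponding operator norm on
matrices. Since
\[
e^r-e^{r/2}>e^{-r/2}-e^{-r}\ge re^{-r}/2>r/6,
\]
we have $z+tw\in A_r$ whenever $z\in A_{r/2}$, $|w|\le1$ and $t\in\C$,
$|t|\le r/6$. By \eqref{eq:small} and Cauchy's inequality in $t$, the
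matrix $B=D\varphi-I$ satisfies $|B|\le3r/10$ in $A_{r/2}$. The power
series of the logarithm therefore defines a holomorphic function
$L=\operatorname{tr}\log(I+B)$ in $A_{r/2}$, with
\[
e^L=\det D\varphi,\qquad
\|L\|_{r/2}\le n\sum_{m\ge1}\Bigl(\frac{3r}{10}\Bigr)^m
\le\frac{3nr}{7}<\frac{nr}{2}.
\]
The form $\omega_\varphi=e^L\Omega|_{T^n}$ has integral zero by Stokes'
theorem, because $\Omega$ is exact on $\C^n$.
Proposition~\ref{prop:model}, with $r/2$ in place of $r$, now provides $F$
and $\psi$ such that the analytic embedding $\chi=\psi\circ F$ satisfies
$\omega_\chi=\omega_\varphi$.

The Laurent series of $\chi$ extends it holomorphically to some $A_\delta$
with $0<\delta<r/2$. The equality $\omega_\chi=\omega_\varphi$ says that
$\det D\chi=\det D\varphi$ on $T^n$. By the identity theorem this holds in
all of $A_\delta$. Thus $\varphi$ and $\chi$ are locally biholomorphic in
$A_\delta$. They are injective on the compact set $T^n$, and hence on
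$A_\delta$ once $\delta$ is small enough. Then
$\Phi=\chi\circ\varphi^{-1}$ is biholomorphic near $M$, has Jacobian
determinant $1$, and maps $M$ onto $\psi(T^n)$. This proves the existence
of the normal form.

Suppose that $M$ is also unimodularly equivalent to $\hat\psi(T^n)$, where
$\hat\psi$ is an embedding given by \eqref{eq:psi} and \eqref{eq:g} with
data $\hat\rho_0,\hat k$. Then some unimodular mapping $\Psi$ takes
$\hat\psi(T^n)$ onto $\psi(T^n)$. The diffeomorphism
$G=\psi^{-1}\circ\Psi\circ\hat\psi$ of $T^n$ satisfies
$G^*\omega_\psi=\omega_{\hat\psi}$, which by \eqref{eq:model} is the
relation \eqref{eq:G}. Since $K'>0$, Proposition~\ref{prop:unique} shows
that $\hat\rho_0=\rho_0$ and that $\hat k(s)$ is $k(s)$ or $k(s+\pi)$.
\qed

\section{The realization theorem and an example}

We end with a second application of Proposition~\ref{prop:model}, and with
a torus which has no normal form.

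\subsection{Proof of Theorem~\ref{thm:real}}
The function $L=\log(1+a)$ is holomorphic in $A_r$, and
\[
\|L\|_r\le\sum_{m\ge1}(r/2)^m<r\le nr.
\]
Take $F$ and $\psi$ from Proposition~\ref{prop:model}, and put
$\varphi=\psi\circ F$. This is an analytic embedding with
$\omega_\varphi=\omega$. It is totally real by \eqref{eq:model}, and it is
non-critical because $K'>0$. \qed

\subsection{Sharpness of the exponent}
The following example shows that $r^2/20$ in \eqref{eq:small} cannot be
replaced by $\epsilon r^q$ for any $\epsilon>0$ and $q<2$.

\begin{prop}
Let $n\ge2$ and $r=1/N$, where $N\ge2$ is an integer. Put
\[
\varphi(z)=(p(z_1),\dots,p(z_n)),\qquad p(w)=w+w^N/N^2.
\]
Then $\varphi$ is a totally real embedding of $T^n$ with
$\|\varphi-\Id\|_r=er^2$, and $\varphi(T^n)$ is not unimodularly
equivalent to the image of any analytic embedding given by \eqref{eq:psi}
and \eqref{eq:g}.
\end{prop}

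\begin{proof}
We have $\|\varphi-\Id\|_r=e^{Nr}/N^2=er^2$. On the closed unit disc
$|p'-1|\le1/2$, so $p$ is injective and $p'$ has no zeros there. Hence
$\varphi$ is a totally real embedding. Up to a constant, its phase is
$\mu=\sum_j(\theta_j+\arg p'(z_j))$. With $\xi_j=z_j^{N-1}$ we find
\[
\frac{\partial\mu}{\partial\theta_j}
=\Re\Bigl(1+\frac{z_jp''(z_j)}{p'(z_j)}\Bigr)
=\Re\frac{1+\xi_j}{1+\xi_j/N}
=\frac{(1+1/N)(1+\Re\xi_j)}{|1+\xi_j/N|^2}.
\]
So the critical set of $\mu$ is $\{\xi_1=\dots=\xi_n=-1\}$, which is finite
and not empty. By \eqref{eq:model}, the critical set of the phase of
$\psi$ is $\{K'(x_1)=0\}$, which is empty or infinite since $n\ge2$. A
unimodular equivalence preserves the phase modulo $\pi$, so it would give
a bijection between these two sets.
\end{proof}

\end{document}
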